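\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{headthm}{Theorem}
\renewcommand{\theheadthm}{\Alph{headthm}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\NN}{\mathbb Z_{\geqslant 0}}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\B}{\mathcal B}
\newcommand{\RV}{\mathcal{RV}}
\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}
\newcommand{\ov}{\overline}
\newcommand{\tr}{\mathsf T}
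\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\spann}{span}

\begin{document}

\title[Rational powers and reduced graded rings]{Rational powers, reduced graded rings,
and a short proof of the summation formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Bisui, Das, H\`a, and Monta\~no on rational
powers. Their summation formula holds precisely when the tensor product of two reduced
graded rings is reduced. Hence it holds for all ideals over a perfect field, as they
conjectured over algebraically closed fields, and their asymptotic inclusion holds with
no threshold. We also derive their polyhedral description of the rational powers of
invariant ideals from the Smith normal form.
\end{abstract}

\maketitle

\section{Introduction}

The rational powers $\ov{I^w}$ of an ideal interpolate between the integral closures of
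its ordinary powers, and they carry the same information as its Rees valuations. They go
back to work of Samuel and Rees and were developed by Lejeune-Jalabert and Teissier
\cite{LT}. In \cite{BDHM}, Bisui, Das, H\`a, and Monta\~no state three theorems about
them. One computes the rational powers of invariant ideals, and two concern sums of
ideals in a tensor product. We give simpler proofs of all three, in a stronger form for
the last two, and with two corrections that are explained below.

The first theorem is phrased in terms of \emph{Rees packages}, which describe rational
powers through a vector space basis and a polyhedron (Definition~\ref{def:package}).

\begin{headthm}[{Section~\ref{sec:inv}; cf. \cite[Theorem A]{BDHM}}]\label{A}
Over any field $\kk$, the following nonzero ideals have a Rees package.
\begin{enumerate}[\rm (a)]
\item Monomial ideals of affine semigroup rings.
\item Sums of products of ideals of minors of a generic or generic symmetric matrix,
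or of ideals of Pfaffians of a generic skew-symmetric matrix.
\item For $\kk=\CC$, all ideals in the polynomial rings of {\rm (b)} that are invariant
under the natural action of $\mathrm{GL}_m\times\mathrm{GL}_n$, respectively of the
general linear group by congruence.
\item Products of ideals of minors of a Hankel matrix of variables.
\end{enumerate}
Their rational powers are given by the lattice points in dilations of the polyhedron,
and their Rees valuations by its irredundant non-coordinate facets.
\end{headthm}

The proof in \cite{BDHM} treats the families separately. It relies on earlier
computations of their integral closures \cite{DEP,Ab,ADF,Co,HV} and on structure
theorems for associated graded rings. We use none of these computations. One inclusion
follows, for all types of matrices at once, from the Smith normal form, and the other
from substituting a generic normal form. The main outside input is the standard monomial
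basis, which already enters the definition of the packages. The word ``irredundant'' is
missing from \cite{BDHM} and is needed (Example~\ref{ex:red}); it appears in
\cite{BS}.

Now let $R$ and $S$ be finitely generated $\kk$-algebras that are domains, let
$I\subseteq R$ and $J\subseteq S$ be nonzero ideals, and set $T=R\otimes_\kk S$. In
analogy with the formula of Musta\c{t}\u{a} and Takagi for multiplier ideals
\cite{Mu,Ta}, one asks whether
\begin{equation}\label{sum}
\ov{(IT+JT)^w}=\sum_{\alpha\in\QQ,\ 0\ls\alpha\ls w}\ov{I^\alpha}\;\ov{J^{w-\alpha}}\,T
\qquad\text{for every }w\in\QQ_{\gs0}.
\end{equation}
Banerjee and H\`a \cite{BH} proved this for monomial ideals. It is conjectured in
\cite[Conjecture 1.1]{BDHM} for $\kk=\ov\kk$ and $R,S$ normal, and it serves as a
hypothesis in \cite{DHMM}. We know of no earlier proof of the conjecture. Let $G(I)$ be
the graded ring of the filtration by rational powers of $I$. This ring is always
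reduced, and that fact decides the question.

\begin{headthm}[{Theorem~\ref{main}, Corollary~\ref{cor:cases}; cf. \cite[Theorem B]{BDHM}}]\label{B}
Formula \eqref{sum} holds if and only if $G(I)\otimes_\kk G(J)$ is reduced. In
particular, it holds for all $I$ and $J$ if $\kk$ is perfect. Over any field, it holds
if at least one of $I,J$ is listed in Theorem~\ref{A}.
\end{headthm}

In \cite[Theorem B]{BDHM}, formula \eqref{sum} is asserted for any two ideals with Rees
packages over any field. In that generality it is false (Example~\ref{ex:insep}).
Theorem~\ref{B} recovers the assertion over every perfect field, and over every field
for all the classes of ideals named there.

\begin{headthm}[{Corollary~\ref{cor:asymp}; cf. \cite[Theorem C]{BDHM}}]\label{C}
If $\kk$ is perfect, then for all rational numbers $0\ls\tau\ls w$ one has
\[
\sum_{\alpha\in\QQ,\ 0\ls\alpha\ls w}\ov{I^\alpha}\;\ov{J^{w-\alpha}}\,T
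=\ov{(IT+JT)^w}\subseteq\ov{I^\tau}\,T+\ov{J^{w-\tau}}\,T.
\]
\end{headthm}

In \cite{BDHM} this is proved with an inclusion in place of the equality, for
$\kk=\ov\kk$, normal $R$ and $S$, and $\tau$ and $w-\tau$ sufficiently large. That proof
uses normalized blowups, a birational transformation rule, the K\"unneth formula, and
Serre vanishing. Ours reads a single equation of integral dependence in
$G(I)\otimes_\kk G(J)$.

Several of our ingredients are known. The ring $G(I)$ is studied in \cite{LT}, and
Knutson \cite{Kn} calls its spectrum the balanced normal cone; its reducedness is
classical. Products of filtrations are used for symbolic powers in \cite{HNTT}. The
closest earlier step is \cite[Lemma 4.5]{BDHM}, which tensors the graded rings of two
single valuations. We tensor the graded rings of the whole filtrations, and ask for a
reduced ring instead of a domain. Docampo \cite{Do} classifies arcs of matrices by their
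Smith normal form. Substituting a product of generic matrices and comparing initial
monomials is a standard device, see \cite{BRW}. Our treatment of Hankel matrices
reproves a theorem of Conca \cite{Co} by a degeneration in the spirit of \cite{Su}.

Section~\ref{sec:prelim} recalls what we need about rational powers, and
Section~\ref{sec:inv} proves Theorem~\ref{A}. Section~\ref{sec:sum} proves
Theorems~\ref{B} and~\ref{C}. It can be read directly after Section~\ref{sec:prelim},
since only the last sentence of Theorem~\ref{B} depends on Section~\ref{sec:inv}.

\section{Rational powers and Rees valuations}\label{sec:prelim}

For an ideal $I$ of a Noetherian ring and $w=p/q\in\QQ_{\gs0}$, set
$\ov{I^w}=\{x\mid x^q\in\ov{I^p}\}$. This is an ideal that depends only on $w$, it
decreases as $w$ grows, and $\ov{I^\alpha}\;\ov{I^\beta}\subseteq\ov{I^{\alpha+\beta}}$
\cite[\S10.5]{HS}.

\begin{setup}\label{setup:dom}
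Let $R$ be a Noetherian domain and $I\subseteq R$ a nonzero ideal. A \emph{valuation of
$R$} is an integer-valued valuation $v$ of its fraction field that is nonnegative on
$R$. We write $v(I)=\min\{v(x)\mid x\in I\}$.
\end{setup}

\begin{theorem}[{Rees; \cite[Theorems 6.8.3, 10.1.6, 10.2.2]{HS}}]\label{rees}
Adopt Setup~\ref{setup:dom}. One has $x\in\ov{I^w}$ if and only if $v(x)\gs w\,v(I)$ for
every valuation $v$ of $R$. Finitely many valuations suffice for all $x$ and $w$. A
minimal such set is unique up to rescaling its members; it is the set $\RV(I)$ of Rees
valuations of $I$.
\end{theorem}

The cited results concern integers $w$, and the general case follows by replacing $x$
with $x^q$. Let $e>0$ be a common multiple of the numbers $v(I)$ with $v\in\RV(I)$.
Since $e\,v(x)/v(I)$ is an integer for $x\neq 0$, we have
\begin{equation}\label{round}
\ov{I^w}=\ov{I^{\lceil ew\rceil/e}}\qquad\text{for every }w\in\QQ_{\gs0}.
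\end{equation}
Define
\[
G(I)=\bigoplus_{n\gs0}\ov{I^{n/e}}\big/\ov{I^{(n+1)/e}}.
\]
By \eqref{round}, replacing $e$ with a multiple only rescales the grading.

\begin{lemma}\label{reduced}
The ring $G(I)$ is reduced.
\end{lemma}

\begin{proof}
It suffices to consider homogeneous elements. Suppose that $x\in\ov{I^{n/e}}$ and
$x^N\in\ov{I^{(Nn+1)/e}}$. Then $x\in\ov{I^{(n+1/N)/e}}$, and this ideal is
$\ov{I^{(n+1)/e}}$ by \eqref{round}.
\end{proof}

\section{Rees valuations and rational powers of invariant ideals}\label{sec:inv}

\begin{setup}\label{setup:basis}
Let $R$ be a finitely generated $\kk$-algebra that is a domain, $I\subseteq R$ a nonzero
ideal, $\B$ a $\kk$-basis of $R$, and $\gamma\colon\B\to\NN^m$ a function. For
$h\in\NN^m$ define
\[
V_h\Big(\sum_{b\in\B}a_b\,b\Big)=\min\{\langle h,\gamma(b)\rangle\mid a_b\neq0\}.
\]
Let $\Gamma$ be the convex hull of a nonempty subset of $\NN^m$, plus $\RR^m_{\gs0}$. It
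is a polyhedron by Dickson's lemma. Write
$\langle h,\Gamma\rangle=\min_{a\in\Gamma}\langle h,a\rangle$. Let
$h_1,\dots,h_r\in\NN^m$ be inner normals of the facets of $\Gamma$ that lie in no
coordinate hyperplane. Thus $\Gamma$ is cut out of $\RR^m_{\gs0}$ by the inequalities
$\langle h_k,a\rangle\gs\langle h_k,\Gamma\rangle$.
\end{setup}

\begin{definition}[{\cite[Definition 3.5]{BDHM}}]\label{def:package}
The triple $(\B,\gamma,\Gamma)$ is a \emph{Rees package} for $I$ if each $V_{h_k}$ is a
valuation and $\ov{I^n}=\spann\{b\in\B\mid\gamma(b)\in n\Gamma\}$ for all $n\gs1$.
\end{definition}

\begin{proposition}\label{criterion}
Adopt Setup~\ref{setup:basis} and assume the following.
\begin{enumerate}[\rm (i)]
\item Each $V_{h_k}$ is a valuation, and $V_{h_k}(I)=\langle h_k,\Gamma\rangle$.
\item For each valuation $v$ of $R$ there is $h\in\RR^m_{\gs0}$ such that
$v(I)\ls\langle h,\Gamma\rangle$ and $v(b)\gs\langle h,\gamma(b)\rangle$ for all
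$b\in\B$.
\end{enumerate}
Then $\ov{I^w}=\spann\{b\in\B\mid\gamma(b)\in w\Gamma\}$ for every $w\in\QQ_{>0}$. In
particular $(\B,\gamma,\Gamma)$ is a Rees package for $I$, and $\RV(I)$ is obtained from
$V_{h_1},\dots,V_{h_r}$ by discarding redundant members.
\end{proposition}

\begin{proof}
If $f\in\ov{I^w}$, then $V_{h_k}(f)\gs w\langle h_k,\Gamma\rangle$ for all $k$. This says
that $\gamma(b)\in w\Gamma$ for each $b$ occurring in $f$. Conversely, if
$\gamma(b)\in w\Gamma$, then
$v(b)\gs\langle h,\gamma(b)\rangle\gs w\langle h,\Gamma\rangle\gs w\,v(I)$ for every
$v$, so $b\in\ov{I^w}$. Hence the $V_{h_k}$ suffice in Theorem~\ref{rees}.
\end{proof}

\begin{remark}\label{rem:facets}
In all the cases below, $\gamma(\B)$ is a finitely generated semigroup. Let $\mathcal C$
be its cone. Every rational point of $\mathcal C$ has a positive multiple in
$\gamma(\B)$. So a subfamily of the $V_{h_k}$ suffices in Theorem~\ref{rees} exactly when
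its inequalities cut $\Gamma\cap\mathcal C$ out of $\mathcal C$. The Rees valuations
therefore correspond to the facets of $\Gamma\cap\mathcal C$ that do not lie in the
relative boundary of $\mathcal C$.
\end{remark}

\subsection{Monomial ideals in semigroup rings}

\begin{proof}[Proof of Theorem~\ref{A}{\rm(a)}]
Let $\B$ be the set of monomials $x^{\mathbf n}$. Let $\ell_1,\dots,\ell_m$ be integral
linear forms defining the facets of the cone of the semigroup, and set
$\gamma(x^{\mathbf n})=(\ell_1(\mathbf n),\dots,\ell_m(\mathbf n))$ and
$\Gamma=\conv\gamma(\B\cap I)+\RR^m_{\gs0}$. Each $V_h$ is the lowest degree for a
grading of the domain $R$, which gives (i). For a valuation $v$ of $R$, the map
$\mathbf n\mapsto v(x^{\mathbf n})$ extends to a linear form that is nonnegative on the
cone. It is therefore a nonnegative combination of the $\ell_i$, and the vector $h$ of
coefficients satisfies (ii) with equalities.
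\end{proof}

\subsection{Sums of products of determinantal and Pfaffian ideals}

\begin{setup}\label{setup:mat}
Let $M$ be one of the following matrices, and let $R$ be the polynomial ring over $\kk$
in its entries:
\begin{itemize}
\item the generic $m\times n$ matrix, with $m\ls n$;
\item the generic symmetric $m\times m$ matrix;
\item the generic skew-symmetric $n\times n$ matrix, with zero diagonal and
$m=\lfloor n/2\rfloor$;
\item the $m\times(n-m+1)$ Hankel matrix $(x_{i+j-1})$, with $m=\lfloor(n+1)/2\rfloor$.
\end{itemize}
In the skew-symmetric case, ``$t$-minor'' means ``$2t$-Pfaffian'', and the ``diagonal
matrix with entries $d_1,\dots,d_m$'' is the one with diagonal blocks
$\left(\begin{smallmatrix}0&d_i\\-d_i&0\end{smallmatrix}\right)$. Let $I_t$ be the ideal
of $t$-minors. A \emph{shape} is a sequence $\sigma=(s_1,\dots,s_p)$ in
$\{1,\dots,m\}$. Set
\[
I_\sigma=I_{s_1}\cdots I_{s_p},\qquad
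\gamma_t(\sigma)=\sum_{i}\max\{0,s_i-t+1\},\qquad \gamma=(\gamma_1,\dots,\gamma_m).
\]
For a product $b$ of minors of sizes $s_1,\dots,s_p$, put $\gamma(b)=\gamma(\sigma)$. For
a nonempty set $\Lambda$ of shapes, put $I_\Lambda=\sum_{\sigma\in\Lambda}I_\sigma$ and
$\Gamma_\Lambda=\conv\gamma(\Lambda)+\RR^m_{\gs0}$.
\end{setup}

\begin{lemma}\label{smith}
Adopt Setup~\ref{setup:mat}. For each valuation $v$ of $R$ there is $h\in\NN^m$ with
$v(I_\sigma)=\langle h,\gamma(\sigma)\rangle$ for every shape $\sigma$. Consequently,
{\rm(ii)} holds for $I_\Lambda$, $\Gamma_\Lambda$, and any basis consisting of products
of minors.
\end{lemma}

\begin{proof}
Over the valuation ring of $v$, the matrix $M$ is equivalent (congruent, in the
skew-symmetric case) to a diagonal matrix whose entries have values
$\lambda_1\ls\dots\ls\lambda_m$. These are finite because $I_m\neq0$. Such a
transformation preserves the ideals of minors, so $v(I_t)=\lambda_1+\dots+\lambda_t$.
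Take $h=(\lambda_1,\lambda_2-\lambda_1,\dots,\lambda_m-\lambda_{m-1})$. Then
$v(I_t)=\langle h,\gamma(t)\rangle$, and both sides are additive over the parts of a
shape. Finally, $v(I_\Lambda)=\langle h,\Gamma_\Lambda\rangle$, and a product of minors
of shape $\sigma$ lies in $I_\sigma$.
\end{proof}

It remains to verify (i). Until Subsection~\ref{sub:hankel} we exclude the Hankel case.
For index sets $P=\{p_1<\dots<p_t\}$ and $Q=\{q_1<\dots<q_s\}$, write $P\ls Q$ if
$t\gs s$ and $p_i\ls q_i$ for $i\ls s$. A \emph{tableau} is a sequence of rows
$P_1\ls P_2\ls\cdots$. The \emph{standard monomials} are, respectively,
\begin{itemize}
\item the products of minors $\prod[P_i|Q_i]$ for which $(P_i)$ and $(Q_i)$ are tableaux;
\item the products of minors $\prod[P_i|Q_i]$ for which $P_1,Q_1,P_2,Q_2,\dots$ is a
tableau;
\item the products of Pfaffians $\prod[P_i]$ for which $(P_i)$ is a tableau.
\end{itemize}
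Over any field they form a basis $\B$ of $R$; see \cite[Theorem 2.1]{DEP} and
\cite[\S\S5--6]{DP}.

Let $A$ and $B$ be square matrices of new variables, with $B=A$ in the symmetric and
skew-symmetric cases. Let $u_1,\dots,u_m$ be further variables, and let $D$ be the
diagonal matrix of the same size as $M$ with entries $d_i=u_1\cdots u_i$. Define
$\varphi\colon R\to\kk[A,B,u]$ by $M\mapsto ADB^\tr$.

\begin{lemma}\label{generic}
Let $h\in\NN^m$. Give $u_1,\dots,u_m$ the weights listed in $h$, and give the entries of
$A$ and $B$ weight zero. Then $V_h(f)$ is the least weight of a term of $\varphi(f)$. In
particular $V_h$ is a valuation, and $V_h(I_t)=\langle h,\gamma(t)\rangle$.
\end{lemma}

\begin{proof}
Write $A_P$ for the minor of $A$ on the rows $P$ and the first $|P|$ columns, and define
$B_Q$ likewise. The product $d_1\cdots d_t=u^{\gamma(t)}$ properly divides every other
product of $t$ distinct $d_i$. By the Cauchy--Binet formula and its Pfaffian analogue,
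$\varphi$ therefore sends the $t$-minor $[P|Q]$, respectively $[P]$, to
\[
u^{\gamma(t)}\big(A_PB_Q+\cdots\big),\qquad\text{respectively}\qquad
u^{\gamma(t)}\big(A_P+\cdots\big),
\]
where the dots stand for elements of $(u_1,\dots,u_m)$. Hence
$\varphi(b)=u^{\gamma(b)}(\theta_b+\cdots)$ for $b\in\B$, where $\theta_b$ has one factor
$A_P$ or $B_Q$ for each row of the tableaux of $b$. Choose a term order that selects the
main diagonal of each minor. The initial monomial of $\theta_b$ lists the entries of each
column of these tableaux. Since the columns are weakly increasing, it determines $b$. So
the $\theta_b$ are linearly independent.

Let $f=\sum a_bb\neq0$. Every term of $\varphi(f)$ has weight at least $V_h(f)$. Among
the $b$ occurring in $f$ with $\langle h,\gamma(b)\rangle=V_h(f)$, choose $b_0$ with
$\gamma(b_0)$ minimal in the componentwise order. Then $\gamma(b_0)$ is minimal among all
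$b$ occurring in $f$. The coefficient of $u^{\gamma(b_0)}$ in $\varphi(f)$ is thus
$\sum_{\gamma(b)=\gamma(b_0)}a_b\theta_b\neq0$. This proves the first assertion. The
least weight is a valuation on a polynomial ring, and its value on the image of a
$t$-minor is read off from the display.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}{\rm(b)}]
For $(\B,\gamma,\Gamma_\Lambda)$ and $I_\Lambda$, Lemma~\ref{generic} gives (i) and
Lemma~\ref{smith} gives (ii).
\end{proof}

\begin{example}\label{ex:red}
Let $M$ be a generic $2\times3$ matrix and $I=I_2+I_1^3$. The non-coordinate facets of
$\Gamma_\Lambda$ are given by $a_1\gs2$ and $a_1+a_2\gs3$. Every shape satisfies
$\gamma_1\gs2\gamma_2$, so on $\mathcal C$ the second inequality implies the first. Thus
$V_{(1,1)}$ is the only Rees valuation of $I$, whereas \cite[Example 3.14]{BDHM} also
lists $V_{(1,0)}$.
\end{example}

\subsection{Ideals invariant under general linear groups}

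\begin{proof}[Proof of Theorem~\ref{A}{\rm(c)}]
Here $I$ is stable under $M\mapsto AMB^\tr$ for all invertible complex matrices $A,B$,
with $B=A$ as before when $M$ is symmetric or skew-symmetric. Set
\[
\Gamma=\conv\{\gamma(b)\mid b\in\B\text{ occurs in an element of }I\}+\RR^m_{\gs0}.
\]
Then $V_h(I)=\langle h,\Gamma\rangle$ for all $h\in\NN^m$, so Lemma~\ref{generic} gives
(i).

For a matrix $N$ of the same type as $M$ over a $\CC$-algebra, let $I(N)$ be the ideal
generated by the values $f(N)$ with $f\in I$. For $f\in I$ and matrices of variables
$A,B$, the image of $f(AMB^\tr)$ in $(R/I)[A,B]$ vanishes at all invertible complex
matrices, so it is zero. Hence $I(ANB^\tr)\subseteq I(N)$ for matrices $A,B$ over any
$\CC$-algebra, with equality if they are invertible. Also, $I(D)\subseteq\CC[d_1,\dots,d_m]$
is stable under rescaling the $d_i$, so it is a monomial ideal.

Let $v$ be a valuation of $R$, and take $\lambda$ and $h$ from the proof of
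Lemma~\ref{smith}. In the symmetric case the diagonal form can be reached by a
congruence, since $2$ is a unit. By the previous paragraph,
\[
v(I)=\min\{\langle\lambda,a\rangle\mid d^a\in I(D)\}.
\]
On the other hand, $\varphi(I)\subseteq I(D)\,\CC[A,B,u]$, and $d_i$ has weight
$\lambda_i$ in Lemma~\ref{generic}. So $\langle h,\Gamma\rangle=V_h(I)\gs v(I)$. Together
with $v(b)\gs\langle h,\gamma(b)\rangle$ from Lemma~\ref{smith}, this is (ii).
\end{proof}

\subsection{Products of determinantal ideals of Hankel matrices}\label{sub:hankel}

The ideal $I_t$ is the ideal of $t$-minors of any Hankel matrix in $x_1,\dots,x_n$ with
at least $t$ rows and columns \cite[Corollary 2.2]{Co}. We first recall Conca's basis.

A \emph{chain} is a set $C=\{c_1<\dots<c_t\}\subseteq\{1,\dots,n\}$ containing no two
consecutive integers. Put $x_C=x_{c_1}\cdots x_{c_t}$ and
$\delta_C=\det(x_{c_j+i-j})_{i,j}\in I_t$. Give $x_i$ the weight $i^2$. By the
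rearrangement inequality, $x_C$ is the unique term of largest weight in $\delta_C$. For a
monomial $\mu$, build a chain $C_1$ greedily: $c_1$ is the smallest index in $\mu$, and
$c_{i+1}$ is the smallest index in $\mu$ that is at least $c_i+2$. Repeating with
$\mu/x_{C_1}$ gives $\mu=x_{C_1}\cdots x_{C_p}$. Set
$b_\mu=\delta_{C_1}\cdots\delta_{C_p}$. Since $b_\mu$ is $\mu$ plus terms of smaller
weight, the $b_\mu$ form a basis $\B$ of $R$.

Call a set $\{j,j+1\}$ of integers a \emph{pair}.

\begin{lemma}\label{pairs}
For each monomial $\mu$ and each $r\gs0$ there is a union $E$ of at most $r$ pairs such
that $\mu$ has degree at most $\gamma_{r+1}(b_\mu)$ in the variables $x_i$ with
$i\notin E$.
\end{lemma}

\begin{proof}
We induct on $p$, the case $\mu=1$ being clear. Let $E'$ work for $\mu'=\mu/x_{C_1}$, and
let $U$ be the set of indices in $E'$ that occur in $\mu'$. Let $e_1=\max U$, and let
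$e_{i+1}$ be the largest element of $U$ that is at most $e_i-2$, as long as one exists.
The pairs $\{e_i-1,e_i\}$ are disjoint and cover $U$. There are at most $r$ of them,
because no pair contains two of the $e_i$. By the greedy choice of $C_1$, each of them
meets $C_1$. Adding pairs through further elements of $C_1$, we obtain at most $r$ pairs
that cover $U$ and $\min\{r,|C_1|\}$ elements of $C_1$. Their union works.
\end{proof}

\begin{lemma}[{cf. \cite[Theorem 3.8]{Co}}]\label{hankel}
Let $h$ be the $t$-th unit vector. Then $V_h$ is a valuation and
$V_h(I_s)=\gamma_t(s)$ for $1\ls s\ls m$.
\end{lemma}

\begin{proof}
Set $r=t-1$. With new variables, define $\psi(x_i)=\sum_{l=1}^rd_ly_l^i+uz_i$. The
$u$-adic order $\nu(f)$ of $\psi(f)$ is a valuation of $R$. Modulo $u$, the image of a
Hankel matrix has rank at most $r$, so each $s$-minor has $\nu\gs s-r$. Hence
$\nu(I_s)\gs\gamma_t(s)$ and $\nu(b)\gs\gamma_t(b)$ for $b\in\B$. We claim that
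$\nu(f)\ls k$ whenever $f\neq0$ is a combination of basis elements with $\gamma_t=k$.
This gives $\nu=V_h$, and then $V_h(I_s)=\gamma_t(s)$ because every $\delta_C$ lies in
$\B$.

Choose $\mu$ of largest weight such that $b_\mu$ occurs in $f$. Then $\mu$ occurs in the
part $g$ of $f$ of largest weight. By Lemma~\ref{pairs} there is
$E=\bigcup_{l=1}^r\{j_l,j_l+1\}$ such that $\mu$ has degree at most $k$ in the variables
outside $E$. Multiply $d_l$, $y_l$, and $z_i$ by $\varepsilon^{j_l(j_l+1)}$,
$\varepsilon^{-2j_l-1}$, and $\varepsilon^{-i^2}$, where $\varepsilon$ is a variable.
This turns $\psi(x_i)$ into
\[
\varepsilon^{-i^2}\Big(\sum_{l}d_l\,y_l^i\,\varepsilon^{(i-j_l)(i-j_l-1)}+uz_i\Big).
\]
The exponents in the sum are nonnegative, and they vanish exactly for
$i\in\{j_l,j_l+1\}$. So the coefficient of the lowest possible power of $\varepsilon$ in
the transform of $\psi(f)$ is $g(\xi_1+uz_1,\dots,\xi_n+uz_n)$, where $\xi_i$ is the sum
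of the $d_ly_l^i$ over those $l$ with $i\in\{j_l,j_l+1\}$. The $\xi_i$ with $i\in E$ are
algebraically independent, and the others are zero. After we set $z_i=0$ for $i\in E$,
the monomial $\mu$ contributes a term of $u$-degree at most $k$ that cannot cancel. Hence
$u^{k+1}$ does not divide $\psi(f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}{\rm(d)}]
The facet normals of $\gamma(\sigma)+\RR^m_{\gs0}$ are unit vectors. So, for $I_\sigma$,
Lemma~\ref{hankel} gives (i) and Lemma~\ref{smith} gives (ii).
\end{proof}

\section{Reduced graded rings and the summation formula}\label{sec:sum}

\begin{setup}\label{setup:sum}
Let $\kk$ be a field, let $R$ and $S$ be finitely generated $\kk$-algebras that are
domains, and let $I\subseteq R$ and $J\subseteq S$ be nonzero ideals. Set
$T=R\otimes_\kk S$ and $K=IT+JT$. Choose one $e$ as in Section~\ref{sec:prelim} for both
$I$ and $J$, and put
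\[
F_i=\ov{I^{i/e}},\qquad F'_j=\ov{J^{j/e}},\qquad
H_n=\sum_{i+j=n}F_i\otimes_\kk F'_j\subseteq T.
\]
\end{setup}

The ideals $H_n$ decrease, $H_nH_{n'}\subseteq H_{n+n'}$, and $K\subseteq H_e$. Moreover,
\begin{equation}\label{easy}
H_{\lceil ew\rceil}=\sum_{\alpha\in\QQ,\ 0\ls\alpha\ls w}\ov{I^\alpha}\;\ov{J^{w-\alpha}}\,T
\subseteq\ov{K^w}.
\end{equation}
Indeed, each summand lies in $H_{\lceil ew\rceil}$ by \eqref{round}. If
$i+j=\lceil ew\rceil$, then $F_i\otimes F'_j$ lies in the summand with
$\alpha=\min\{i/e,w\}$. Finally, each summand lies in
$\ov{K^\alpha}\;\ov{K^{w-\alpha}}\subseteq\ov{K^w}$.

\begin{lemma}\label{gr}
The natural ring homomorphism $G(I)\otimes_\kk G(J)\to\bigoplus_{n\gs0}H_n/H_{n+1}$ is an
isomorphism.
\end{lemma}

\begin{proof}
Fix $n$. Choose vector space complements $F_i=R_i\oplus F_{i+1}$ for $i\ls n$, and set
$R_{n+1}=F_{n+1}$. Define $S_0,\dots,S_{n+1}$ in the same way. Then
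$T=\bigoplus R_i\otimes S_j$, and $H_l=\bigoplus_{i+j\gs l}R_i\otimes S_j$ for
$l\ls n+1$. So the degree $n$ part of each side is $\bigoplus_{i+j=n}R_i\otimes S_j$.
\end{proof}

\begin{theorem}\label{main}
Adopt Setup~\ref{setup:sum}. Formula \eqref{sum} holds if and only if
$G(I)\otimes_\kk G(J)$ is reduced.
\end{theorem}

\begin{proof}
Assume that the tensor product is reduced, and let $f\in\ov{K^w}$ with $w=p/q$. By
\eqref{easy}, we must show that $f\in H_{\lceil ew\rceil}$. If this fails, then
$f\in H_n\setminus H_{n+1}$ for some $n<ew$. Since $f^q$ is integral over $K^p$, there is
an equation
\[
f^{qN}=\sum_{i=1}^Na_i\,f^{q(N-i)},\qquad a_i\in K^{pi}\subseteq H_{epi}.
\]
As $ep>qn$, every term on the right lies in $H_{qnN+1}$. Thus the class of $f$ in
$H_n/H_{n+1}$ is a nonzero nilpotent, contrary to Lemma~\ref{gr}.

Conversely, assume \eqref{sum}, so that $\ov{K^w}=H_{\lceil ew\rceil}$ for all $w$. If
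$f\in H_n$ and $f^N\in H_{Nn+1}$, then $f\in\ov{K^{(n+1/N)/e}}=H_{n+1}$. So the ring in
Lemma~\ref{gr} is reduced.
\end{proof}

We now use a standard fact about $\kk$-algebras $G$ and $G'$ \cite[Chapter V, \S15]{Bo}.
If $G\otimes_\kk\ov\kk$ and $G'$ are reduced, then so is $G\otimes_\kk G'$. If $\kk$ is
perfect, it is enough that $G$ and $G'$ be reduced.

For $\kk=\ov\kk$, which is the case conjectured in \cite{BDHM}, this is just the
Nullstellensatz. Let $\sum g_i\otimes g'_i$ be nilpotent, with the $g'_i$ linearly
independent. We may assume that $G$ is finitely generated. For each $\kk$-point $\chi$ of
$G$, the element $\sum\chi(g_i)g'_i$ is nilpotent, hence zero. So the $g_i$ vanish at
every point, and they are zero.

\begin{corollary}\label{cor:cases}
Adopt Setup~\ref{setup:sum}. Formula \eqref{sum} holds if $\kk$ is perfect, or if one of
$I,J$ is listed in Theorem~\ref{A}.
\end{corollary}

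\begin{proof}
The rings $G(I)$ and $G(J)$ are reduced by Lemma~\ref{reduced}. This settles the case of
a perfect field, and with it class (c). Suppose that $I$ is in class (a), (b), or (d).
Its extension $I'$ to $R\otimes_\kk\ov\kk$ is in the same class, with the same $\B$,
$\gamma$, and $\Gamma$. By Proposition~\ref{criterion},
$G(I)\otimes_\kk\ov\kk=G(I')$, which is reduced by Lemma~\ref{reduced}. Hence
$G(I)\otimes_\kk G(J)$ is reduced.
\end{proof}

\begin{corollary}\label{cor:asymp}
Whenever \eqref{sum} holds, and in particular if $\kk$ is perfect, one has
$\ov{K^w}\subseteq\ov{I^\tau}\,T+\ov{J^{w-\tau}}\,T$ for all rational $0\ls\tau\ls w$.
\end{corollary}

\begin{proof}
Each summand in \eqref{sum} has $\alpha\gs\tau$ or $w-\alpha\gs w-\tau$.
\end{proof}

This completes the proofs of Theorems~\ref{B} and~\ref{C}. We end by showing that, over
an imperfect field, Rees packages alone do not imply \eqref{sum}.

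\begin{example}\label{ex:insep}
Let $\kk=\mathbb F_p(t)$, $R=\kk[x]$, $S=\kk[y]$, $I=(x^p-t)$, and $J=(y^p-t)$. Take the
basis $\{x^i(x^p-t)^j\mid 0\ls i<p,\ j\gs0\}$ of $R$, with $\gamma=j$ and
$\Gamma=[1,\infty)$. Since $x^p-t$ is irreducible, this is a Rees package for $I$, and
$J$ has one in the same way.

Now $(x-y)^p=x^p-y^p\in K$, so $x-y\in\ov{K^{1/p}}$. For $w=1/p$, each summand in
\eqref{sum} has a positive exponent on $I$ or on $J$. As both ideals are prime, the sum
lies in $K$. But $x-y\notin K$, because the $x^iy^j$ with $i,j<p$ form a basis of $T/K$.
So \eqref{sum} fails, although $R$ and $S$ are polynomial rings.

This contradicts \cite[Theorem B]{BDHM} as stated. The gap is in
\cite[Lemma 4.5]{BDHM}: a function $V_h$ that is a valuation over $\kk$ need not remain
one over $\ov\kk$.
\end{example}

\end{document}
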